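# The original Glauber dynamics as the threshold of the active phase under partially synchronous updating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-temperature single-spin flip dynamics on a chain in which every spin is updated with probability $c$ and a tie leads to a flip with probability $W_0$. Simulations have suggested that the Glauber value $W_0=1/2$ is critical. We prove that a finite island of reversed spins can survive for some $c<1$ if and only if $W_0>1/2$. For $W_0\le1/2$ islands die out under both inflow and outflow dynamics. For inflow dynamics with $W_0>1/2$ and $1-c\le\kappa(W_0-1/2)^2$ they can survive, and the relaxation time on a ring is exponential in its length. Moreover, near the synchronous Glauber point the largest stationary density of active bonds passes from $0$ to $1$ exactly on the scale $1-c\asymp(W_0-1/2)^2$.

## I. Introduction

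Whether a quenched Ising chain reaches its ground state depends on how its spins are updated. The $c$-parallel scheme [1,2], in which a fraction $c$ of the spins moves at once, connects random sequential and synchronous updating. At zero temperature the other free parameter is the probability $W_0$ of a flip that does not change the energy. The Glauber rule has $W_0=1/2$ and the Metropolis rule has $W_0=1$.

Krupa and Sznajd-Weron [3] measured relaxation times in the $(W_0,c)$ plane. Their data led them to propose that the Glauber rule is the critical member of this family: below it the chain orders for every $c$, while above it ordering fails once $c$ exceeds some $c^*(W_0)$. Here we establish this threshold for the survival of islands, prove exponentially slow relaxation above it, and find the scale on which antiferromagnetic order appears.

Section II reviews earlier work and Section III defines the dynamics. Section IV contains the results and their proofs. Section V summarizes them and lists what remains open.

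## II. Motivation

The following is known about the phase diagram.

1. For $W_0=1$, simulations show a transition near $c=0.41$ [2]. This case is the asynchronous elementary cellular automaton 178, and Regnault [4] proved that it has an active phase for $c>0.996$.
2. For $c=1$, simulations show a transition at $W_0=1/2$ between two ordered states [5,6]. Muñoz and Nuño [7] recently obtained exact absorption probabilities for a single defect on this line, using its two space-time sublattices.
3. For general parameters, Skorupa and Sznajd-Weron [8] computed the phase diagram numerically. By balancing branching against annihilation for three active bonds, they proposed the boundary $c=2/(1+2W_0)$.

To our knowledge, nothing rigorous was known about an active phase with $c<1$ close to $W_0=1/2$. The difficulty is that for $W_0=1/2$ and $c<1$ the system is a voter model, which orders. The active phase must therefore be constructed arbitrarily close to a model that has none, and in a region where the rule is not monotone. On the other side, parallel updates create active bonds even for $W_0<1/2$, so their number gives no control.

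In this paper we show:

- that islands die out for all $0<W_0\le1/2$ and all $c<1$;
- that an active phase exists for every $W_0>1/2$ and contains a parabolic region ending at $(1/2,1)$;
- that the onset of antiferromagnetic order near this point is quadratic in $W_0-1/2$, whereas the estimate of [8] is linear.

We borrow the sublattice picture, which appears in [7], and the general method of block constructions and contours [9,10]. Lyapunov functions that count pairs of opposite spins were used for voter interfaces in [11]. The main new tool is Lemma 2, which shows that sublattice walls are rarely close to each other, whichever way they are biased.

## III. Dynamics and updating

Spins $S_x=\pm1$ are placed on $\mathbb Z$ or on a ring of $L\ge3$ sites. Throughout, $0<c<1$ and $0<W_0\le1$. In each step every site is selected independently with probability $c$, as in [2,8], and all selected sites are updated simultaneously.

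A selected site $x$ consults two spins:

- $S_{x-1}$ and $S_{x+1}$ under **inflow** (generalized Glauber) dynamics;
- $S_{x+1}$ and $S_{x+2}$ under **outflow** dynamics.

If the two agree, it takes their value. Otherwise it flips with probability $W_0$.

Time is counted in steps, each worth $c$ Monte Carlo steps. The relaxation time $\tau$ is the first time at which all spins are equal. A bond is *active* if its spins differ. We write
$$\delta=W_0-\tfrac12,\qquad \varepsilon=1-c,\qquad p=\min\{cW_0,\,1-c\}.$$

## IV. Analytical results

**Theorem 1.** *Let $W_0\le1/2$. Under either dynamics, on $\mathbb Z$ or on any ring, a single up spin among down spins satisfies*
$$\mathbb P(\tau>t)\le\left(\frac{128}{pt}\right)^{1/4}.$$
*On $\mathbb Z$ every finite set of up spins disappears almost surely.*

**Theorem 2.** *There are absolute constants $\kappa,\gamma>0$ such that the inflow dynamics with $W_0>1/2$ and $1-c\le\kappa(W_0-1/2)^2$ has the following properties.*

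1. *On $\mathbb Z$ every finite nonempty set of up spins survives forever with positive probability.*
2. *On the ring, $\mathbb P(\tau>e^{\gamma\delta L})\ge p_0$ for all large $L$ and all non-ferromagnetic initial states, where $p_0=p_0(W_0,c)>0$. From independent unbiased spins this probability tends to $1$ as $L\to\infty$.*

Thus islands can survive under inflow dynamics for some $c<1$ if and only if $W_0>1/2$.

Let $\rho^*(W_0,c)$ be the largest density of active bonds among translation-invariant stationary states of the inflow dynamics on $\mathbb Z$.

**Theorem 3.** *Let $1/2<W_0\le3/4$ and $c\ge1/2$.*

1. *$\rho^*\le C(\delta^2/\varepsilon)^{1/6}$ with an absolute constant $C$.*
2. *$\rho^*\to1$ as $\varepsilon/\delta^2\to0$, uniformly in $\delta$.*

### A. At and below the Glauber value

*Proof of Theorem 1.* For $W_0\le1/2$ a step can be generated by letting each site independently do one of the following:

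- keep its spin, with probability $1-c$;
- copy one of the two consulted spins, with probability $cW_0$ each;
- take the majority of itself and the consulted spins, with probability $c(1-2W_0)$.

Use the same choices for all initial states, and let $B_t$ be the set of up spins started from $B$. The maps above are monotone and commute with global spin reversal. Hence $B\subset B'$ implies $B_t\subset B'_t$, and $(B^c)_t=(B_t)^c$. It follows that disjoint sets stay disjoint. For $\Psi_t(B)=\mathbb E|B_t|$ and $x\notin B$, translation invariance gives
$$\Psi_t(B\cup\{x\})\ge\Psi_t(B)+\Psi_t(\{0\}),\qquad \Psi_t(\{0\})=\sum_y\mathbb P(0\in\{y\}_t)\le1.\tag{1}$$

Start from $B=\{0\}$, fix $t$, and put $q=\mathbb P(\tau>t)$. Then $\Psi_s(\{0\})\ge q$ for $s\le t$. The process $\Phi_s=\Psi_{t-s}(B_s)$ is a nonnegative martingale with $\Phi_0\le1$. Put $M=8/q$, and define the concave function $g(u)=u(2M-u)$ for $u\le M$ and $g(u)=M^2$ for $u>M$.

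If $\tau>s$, some site takes each of its two possible new values with probability at least $p$. Condition on all the other new spins. By (1), $\Phi_{s+1}$ then takes two values $u_0$ and $u_1\ge u_0+q$, each with probability at least $p$. If $u_0\le M/2$, the gap in Jensen's inequality for $g$ is at least
$$p\int_{u_0}^{u_1}\min\{y-u_0,u_1-y\}\,|g''(y)|\,dy\ge pq^2/2.$$
If $\Phi_s\le M/4$, Markov's inequality gives $u_0\le M/2$ with conditional probability at least $1/2$. Since $\mathbb P(\Phi_s>M/4)\le q/2$,
$$\mathbb Eg(\Phi_s)-\mathbb Eg(\Phi_{s+1})\ge\frac{pq^2}{4}\,\mathbb P(\tau>s,\ \Phi_s\le M/4)\ge\frac{pq^3}{8}.$$
Summing over $s<t$ gives $tpq^3/8\le2M=16/q$, which is the stated bound.

With positive probability a single spin grows into an interval containing a translate of any given finite set. By monotonicity, no finite set can survive. ∎

### B. Ties and their crowding

From now on we consider inflow dynamics. We fix $\bar\delta\in[1/4,1/2)$, to be chosen in Section D, and assume in Sections B and C that $0<\delta\le\bar\delta$. The letters $C$ and $\beta$ denote positive constants that may change from line to line. They may depend on $\bar\delta$, but not on $\delta$ or $\varepsilon$. A prime denotes the value after one step.

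A step is a synchronous step ($c=1$) followed by *resets*: each spin independently returns to its old value with probability $\varepsilon$.

Put $v_x=(S_{x+1}-S_{x-1})/2$ and call $x$ a *tie* if $v_x\ne0$. On each parity class the signs $v_a$ of successive ties alternate. The *predecessor* of a tie is the nearest tie of the same parity on its left.

In a synchronous step a tie $a$ copies its left or its right neighbor. Set $a'=a+1$ in the first case and $a'=a-1$ in the second. Then
$$v'_y=\sum_{a:\,a'=y}v_a .\tag{2}$$
The jumps are independent, and each direction has probability $1/2\pm\delta$. If $a<b$ have the same parity, then $a'\le b'$.

**Lemma 1.** *Let $X$ be a function of the new spins, and suppose that changing $S'_x$ changes $X$ by at most $d_x$, where $\sum_x d_x<\infty$. If $|s|d_x\le1$ for all $x$, then, given the old spins,*
$$\log\mathbb E e^{s(X-\mathbb EX)}\le s^2\sum_x(v_x^2+\varepsilon)d_x^2 .$$

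*Proof.* Reveal the new spins one at a time. The martingale increment at $x$ is bounded by $d_x$. Its conditional variance is at most $(v_x^2+\varepsilon)d_x^2$, because a site that is not a tie follows its neighbors with probability at least $1-\varepsilon$. Now use $e^u\le1+u+u^2$ for $|u|\le1$. ∎

Let $h\in[\delta,\bar\delta]$ and $\theta=Ah$, where $A$ is fixed so that $\tanh(A\bar\delta/2)>2\bar\delta$. By concavity of $\tanh$, every jump $\xi=a'-a$ satisfies
$$\mathbb Ee^{\pm\theta\xi}\ge1+\sinh\theta\,\big(\tanh(\theta/2)-2h\big)\ge1+\beta h^2.\tag{3}$$

Call a positive summable weight $\phi$ on $\mathbb Z$ *$\mu$-flat* if
$$|\phi(x\pm1)-\phi(x)|\le\mu h\,\phi(x),\qquad|\phi(x+1)+\phi(x-1)-2\phi(x)|\le\mu h^2\phi(x).$$
Below, $a$ and $b$ run over ties, and only ties of equal parity are paired. Define
$$u_b=-\sum_{a<b}v_av_be^{-\theta(b-a)},\qquad N=\sum_b\phi(b),\qquad U=\sum_b\phi(b)u_b,$$
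$$Q=N-2U,\qquad V=\sum_{x\in\mathbb Z}\phi(x).$$
The sum defining $u_b$ is alternating with decreasing terms, so $0\le u_b\le1$.

**Lemma 2.** *For all sufficiently small $\mu$ and every $\mu$-flat $\phi$ the following hold, with constants independent of $h$, $\mu$ and $D$.*

*(a) $Q\ge0$, and changing the spin at $x$ changes $Q$ by at most $Ch\phi(x)$.*

*(b) $\mathbb EQ'-Q\le-\beta h^2U+C\mu h^2N+C\varepsilon hV$.*

*(c) Let $1\le D\le1/\mu$. The ties whose predecessor is within distance $D/h$ have total weight at most $Ce^{AD}U$. Moreover, $N\le Ce^{AD}U+ChV/D$.*

*Proof.* (a) Let $F_y=\sum_{a\le y,\,a\equiv y}v_ae^{-\theta(y-a)}$, where $\equiv$ denotes equal parity. Then $|F_y|\le1$ and $F_y=e^{-2\theta}F_{y-2}+v_y$. So $F_y^2-e^{-4\theta}F_{y-2}^2$ equals $1-2u_y$ at a tie and $0$ elsewhere. Therefore
$$Q=\sum_y\big(\phi(y)-e^{-4\theta}\phi(y+2)\big)F_y^2,\tag{4}$$
and the coefficients lie in $[0,Ch\phi(y)]$.

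Changing $S_x$ changes $F_{x-1}$ by $1$ and $F_{x+1+2j}$ by at most $2\theta e^{-2\theta j}$, $j\ge0$. The other $F_y$ do not change. Since $\phi(y)\le\phi(x)e^{\mu h|y-x|}$, (a) follows.

(b) By (a), the resets contribute at most $C\varepsilon hV$. It remains to treat a synchronous step.

Put $\chi(y)=e^{-\theta y}\phi(y)$, which is decreasing. The quantity
$$Q=\sum_{x\equiv y}v_xv_ye^{-\theta|x-y|}\phi(\max\{x,y\})$$
is a quadratic form in $v$. Hence (2) and the preservation of order give
$$Q'=\sum_a\phi(a')+2\sum_{a<b}v_av_b\,e^{\theta a'}\chi(b').$$
This formula already accounts for annihilations. By independence of the jumps,
$$\begin{aligned}\mathbb EQ'-Q={}&\sum_a\big(\mathbb E\phi(a')-\phi(a)\big)\\&+2\sum_a\big(\mathbb Ee^{\theta a'}-e^{\theta a}\big)\sum_{b>a}v_av_b\,\mathbb E\chi(b')\\&-2\sum_bu_b\big(\mathbb E[e^{-\theta(b'-b)}\phi(b')]-\phi(b)\big).\end{aligned}$$

The first line is at most $C\mu h^2N$, by flatness and $\delta\le h$.

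In the second line the first factor is positive by (3). The inner sum is alternating and starts with a negative term. Its terms are nonincreasing in absolute value, because order is preserved. So the second line is nonpositive.

In the third line, (3) and flatness bound the bracket below by $(\beta-C\mu)h^2\phi(b)$. This proves (b).

(c) If $a$ is the predecessor of $b$, then $u_b=e^{-\theta(b-a)}(1-u_a)$. Hence $u_a+u_b\ge e^{-\theta(b-a)}$. Over a distance $D/h$ the weight changes by at most a factor $e$, which gives the first claim.

For the remaining ties $b$ of a given parity, the intervals $(b-D/h,b]$ are disjoint. Their total weight is therefore at most $ChV/D$. ∎

### C. Growth of the minority in an uncrowded block

Let $R$ be a large constant, $\ell=\lceil R/\delta\rceil$ and $H=10\ell$. For $i\in\mathbb Z$ let $J_i=[i\ell-H,\,i\ell+H]$. Let $\psi$ equal $1$ to the left of $J_i$ and $0$ to the right of it, and on $J_i$ put
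$$\psi(x)=\frac12\left(1-\sin\frac{\pi(x-i\ell)}{2H}\right).$$
The weights $\omega(x)=\psi(x-1)-\psi(x+1)$ are supported in $J_i$ and sum to $1$ on each parity class. Define
$$X_i^j=\sum_{x\equiv j}\omega(x)\mathbf 1\{S_x=-1\},\qquad Z_i=\max\{X_i^0,X_i^1\}.$$
The derivative $d\psi/dx$ has total variation $\pi/(2H)$, so
$$|Z_{i+1}-Z_i|\le\pi\ell/(2H)<0.2.\tag{5}$$

Let $\nu_i$ be the number of ties in $J_i$ whose predecessor also lies in $J_i$. Then $J_i$ contains at most $\nu_i+2$ ties.

For $k\ge1$, the *block* $(i,k)$ consists of the window $J_i$ during the times from $(k-1)t_0$ to $kt_0$, with $t_0$ chosen below. We call the block

- *crowded* if $\sum_{(k-1)t_0\le t<kt_0}\nu_i(t)>\delta^{-2}$;
- *unlucky* if it is not crowded and starts with $Z_i\ge0.2$, but for some $0\le r\le t_0$ it has $Z_i((k-1)t_0+r)<z(r):=0.1+0.3r/t_0$.

**Lemma 3.** *Given $\eta>0$, there are $R$, $\kappa$ and an integer $t_0\asymp R/\delta^2$ with the following property. If $\varepsilon\le\kappa\delta^2$, then any $n$ blocks whose windows are disjoint within each row $k$ are all unlucky with probability at most $\eta^n$.*

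*Proof.* We drop the index $i$. Constants in this proof do not depend on $R$, and we take $\kappa$ to be a small multiple of $1/R$.

Choose $j$ with $X^j=Z$, and let $X'$ be the value of $X^{1-j}$ after one step, so that $Z'\ge X'$. In a synchronous step,
$$X'-Z=-\sum_{a\not\equiv j}v_a\big(\psi(a')-\psi(a)\big).$$
Only ties in $J$ contribute, and each term has mean $O(\delta/H)$. Resets change the mean by at most $\varepsilon$. Hence we always have
$$\mathbb EX'\ge Z-C(1+\nu)\delta/H.\tag{6}$$

Call a state *favorable* if $\nu=0$ and $0.1\le Z\le0.45$. In such a state the spins of class $j$ in $J$ change sign at exactly one tie $a$. By reflection we may assume that the down spins lie to the right of $a$, so $Z=\psi(a)$.

We claim that $S_a=+1$. The spins of the other class change sign at most once in $J$. So if $S_a=-1$, they are all down on one side of $a$, including $a$ itself. Then either $X^{1-j}\ge\psi(a-1)>Z$ or $X^{1-j}\ge1-\psi(a+1)>1/2$. Both contradict the choice of $j$.

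Thus in the synchronous step $a'=a-1$ with probability $1/2+\delta$. For large $R$ this gives
$$\mathbb EX'\ge Z+\delta\big(\psi(a-1)-\psi(a+1)\big)-CH^{-2}-\varepsilon\ge Z+\beta\delta/H.\tag{7}$$

Apply Lemma 1 with $d_x=\omega(x)\le C/H$ and exponent $-s$, where $s=\sigma\delta H$. Its right-hand side is at most $C\sigma^2\delta^2(1+\nu)$. For a small absolute constant $\sigma$, (6) and (7) give
$$\mathbb Ee^{-s(Z'-Z)}\le\begin{cases}e^{-\beta_1\delta^2}&\text{in favorable states},\\ e^{C_1\delta^2(1+\nu)}&\text{always}.\end{cases}$$
Note that $s\asymp R$. Set $t_0=\lceil s/(\beta_1\delta^2)\rceil$, so that $sz(r)$ increases by at most $\beta_1\delta^2$ per step.

Count time $r$ from the start of a block in which $Z(0)\ge0.2$. With $C_2=2C_1+\beta_1$, define
$$Y_r=\exp\Big(s\big(z(r)-Z(r)\big)-C_2\delta^2\sum_{t<r}\nu(t)\Big)+C_3\delta^2(t_0-r)e^{-s/20},$$
stopped when $Z(r)<z(r)$ for the first time.

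The exponential term does not increase in mean in a favorable state, or when $\nu\ge1$. In the remaining case $Z>0.45$, it is at most $e^{-s/20}$ and its mean increases by at most $C\delta^2e^{-s/20}$. So $Y$ is a nonnegative supermartingale for a suitable $C_3$.

We have $Y_0\le C(1+s)e^{-s/20}$, while $Y_{t_0}\ge e^{-C_2}$ if the block is unlucky. Choose $R$ so that $e^{C_2}Y_0\le\eta$.

Given the past, the next value of $Y$ depends only on the new spins in $J$. Products over disjoint windows are therefore supermartingales too. Applying this row by row proves the lemma. ∎

### D. The contour argument

A *profile* is a sequence of positive integers $w_0,\dots,w_T$ with $w_0$ even and $|w_{k+1}-w_k|=1$.

**Proposition 4.** *There are absolute constants $\kappa,\gamma,C>0$, and for every $W_0>1/2$ there are integers $\ell\le C/\delta$ and $t_0$, such that the following holds when $\varepsilon\le\kappa\delta^2$. Suppose that the initial state is alternating on $|x|\le(w_0+11)\ell$ and arbitrary elsewhere. Then, with probability at least*
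$$1-C\sum_{k=0}^Te^{-\gamma w_k},$$
*the interval $|x|\le(w_T+11)\ell$ contains spins of both signs at all times $(T-1)t_0<t\le Tt_0$. This holds on $\mathbb Z$. It also holds on the ring if $L\ge L_0(\delta)$ and $\max_kw_k\le L/(8\ell)$.*

*Proof.* Fix $\eta$ with $8\eta^{1/168}\le e^{-1}$. Fix $\bar\delta$ with $3(1/2-\bar\delta)\le\eta/2$, and take $R$ from Lemma 3. From now on constants may depend on $R$. Steps 1–4 treat $\delta\le\bar\delta$, and Step 5 treats $\delta>\bar\delta$.

*Step 1: contours.* Consider the vertices $(i,k)$ with $i+k$ even, $0\le k\le T$ and $|i|\le w_k$. Join $(i,k)$ to $(i\pm1,k+1)$. Call a block *closed* if it is crowded or unlucky.

Declare the bottom row *reached*. A vertex $(i,k)$ with $k\ge1$ is reached if its block is not closed and one of $(i\pm1,k-1)$ is reached.

Initially $Z_i=1$ on the bottom row. By (5) and induction, a reached block has $Z_i\ge0.1$ throughout and $Z_i\ge0.4$ at its end. In particular, its window always contains a down spin. Up spins are treated by symmetry, so it suffices to bound the probability that no top vertex is reached.

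On that event planar duality, as in [10, Sec. 10], gives a self-avoiding dual path with steps $(\pm1,\pm1)$. It runs from some $(-w_k-1,k)$ to some $(w_{k'}+1,k')$, with reached vertices on its right-hand side and unreached vertices on its left.

A step that increases $i$ crosses an edge whose lower end is reached and whose upper end is not. That upper end is closed. If the path has $n$ steps, then $n\ge w_k$ and at least $n/2$ steps increase $i$. So at least $n/4$ distinct closed blocks adjoin the path. Either $n/8$ of them are unlucky or $n/8$ are crowded.

We bound both events for fixed $k$ and $n$.

*Step 2: unlucky blocks.* There are at most $4^n$ paths and $2^n$ choices of blocks along each. Among $n/8$ blocks, at least $n/168$ have the same value of $i$ modulo $21$, and Lemma 3 applies to these. The probability is at most $8^n\eta^{n/168}\le e^{-n}$.

*Step 3: crowded blocks.* Crowding can last for a long time, so we count paths on a coarser scale. We introduce constants $K$, $D$ and $m$, to be chosen in this order. The constants $C$ and $\beta$ in this step do not depend on them.

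Take every $m$-th point of the path and round its coordinates down to multiples of $m$. The resulting set $\Gamma$ has at most $n/m+1$ points, and there are at most $9^{n/m}$ possibilities for it. For a fixed $\Gamma$ put
$$\phi_t(x)=\sum_{(i,j)\in\Gamma}\operatorname{sech}\frac{x/\ell-i}{m}\;\operatorname{sech}\frac{t/t_0-j}{m}.$$
With $h=\delta$, this weight is $(C/m)$-flat. It also satisfies
$$\phi_t\le C,\qquad|\phi_{t+1}-\phi_t|\le C\delta^2\phi_t/m,\qquad\sum_{t,x}\phi_t(x)\le C|\Gamma|m^2\delta^{-3}.$$
Let $Q_t,N_t,U_t,V_t$ be computed from $S(t)$ and $\phi_t$. Sums over $t$ below run over $0\le t<Tt_0$.

For large $m$ we have $\phi_t\ge\beta$ on every block adjoining the path. Each space-time point is counted in at most $21$ blocks. So if $n/8$ of the blocks are crowded, Lemma 2(c) with distance $2H\le40R/\delta$ gives
$$\delta^2\sum_tU_t\ge\beta_2n,\tag{8}$$
where $\beta_2>0$ does not depend on $K$, $D$ or $m$.

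Put $\lambda=K/m$, which is small for large $m$. Changing $\phi_t$ to $\phi_{t+1}$ changes $Q$ by at most $C\delta^2N_t/m$. Combining this with Lemma 2(a,b) and Lemma 1 gives
$$\log\mathbb E\big[e^{\lambda(Q_{t+1}-Q_t)}\mid\text{past}\big]\le\lambda\delta^2\Big(-2\beta_3U_t+\frac{C(1+K)}{m}N_t\Big)+C\lambda\varepsilon\delta V_t .$$
Insert the bound on $N_t$ from Lemma 2(c). If $m\ge C(1+K)e^{AD}$, the right-hand side is at most
$$-\beta_3\lambda\delta^2U_t+C\lambda\delta^3V_t\Big(\frac{1+K}{mD}+\kappa\Big).$$
Summed over $t$, the last term is at most $CK|\Gamma|\big((1+K)/D+\kappa m\big)$.

Set $K=10/(\beta_2\beta_3)$. Then choose $D$ large, $m$ large and $\kappa$ small, in this order, so that this sum is at most $|\Gamma|$.

It remains to bound $Q_0$. Since $w_j\le w_0+j$, every $(i,j)\in\Gamma$ satisfies $|i|\le w_0+j+Cm$. Hence
$$\phi_0(y)\le C\exp\big(-(|y|/\ell-w_0)_+/(2m)\big).$$
Inside the alternating stretch there are no ties, so $|F_y|$ decays at rate $\theta$ from the left end of the stretch. Equation (4) now gives $Q_0\le Cm$.

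Since $Q_t\ge0$, we conclude that
$$\mathbb E\exp\Big(\beta_3\lambda\delta^2\sum_tU_t\Big)\le e^{CK+|\Gamma|}.\tag{9}$$

On the ring we apply the same argument to the configuration on $\mathbb Z$ that equals $S(t)$ for $|x|\le L/3$ and equals $+1$ elsewhere. In each step it departs from the dynamics on $\mathbb Z$ at no more than four sites, all next to $\pm L/3$. By Lemma 2(a), these sites add at most $CK|\Gamma|t_0e^{-\beta L/(m\ell)}$ to the exponent in (9). This is at most $|\Gamma|$ for $L\ge L_0(\delta)$.

In both cases, Markov's inequality shows that (8) holds for some $\Gamma$ with probability at most
$$9^{n/m}\exp\big(CK+2(n/m+1)-10n/m\big)\le e^{CK+2}e^{-5n/m}.$$

*Step 4: summation.* The constants $K$ and $m$ are now absolute. Summing the bounds of Steps 2 and 3 over $n\ge w_k$ and over $k$ proves the proposition for $\delta\le\bar\delta$.

*Step 5: $W_0$ close to $1$.* For $\delta>\bar\delta$ a direct comparison with percolation suffices, as in [4]. Take $\ell=t_0=1$, and call a site *exposed* if it touches an active bond. Only exposed sites can flip. Declare $(i,k)$ closed if one of the sites $i-1,i,i+1$ is exposed at time $k-1$ and fails to flip.

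Suppose that $(i,k)$ is not closed and that a neighbor of $i$ is exposed at time $k-1$. If $i$ is exposed too, both ends of its active bond flip and the bond stays active. If $i$ is not exposed, it keeps its value while the neighbor flips. Either way $i$ is exposed at time $k$. So every reached vertex is exposed.

Given the past, a block is closed with probability at most $3(1-cW_0)\le\eta$ when $\kappa$ is small. Distant blocks in a row are conditionally independent. Steps 1 and 2 now give the same bound, with no crowded blocks. ∎

### E. Relaxation times and the density of active bonds

*Proof of Theorem 2.* An alternating stretch of at least two spins can be lengthened at both ends in one step. Flip all its spins. Flip each outer neighbor if it differs from the adjacent end spin, and keep it otherwise. Each of these moves has probability at least $p$. So any active bond produces an alternating stretch of any prescribed length, with probability bounded below independently of $L$ and of the other spins.

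On $\mathbb Z$, use Proposition 4 with $w_k=w_0+k$. The failure probability is at most $Ce^{-\gamma w_0}$ for every $T$. This is less than $1/2$ for large $w_0$, which proves part 1.

On the ring, let $w_k=w_0+k$ until it reaches $\bar w=\lfloor L/(8\ell)\rfloor$, and let it alternate between $\bar w-1$ and $\bar w$ afterwards. Take $T=\lceil e^{\gamma\bar w/2}\rceil$. The ferromagnetic states are absorbing, so from a state with the required stretch,
$$\mathbb P(\tau\le T)\le Ce^{-\gamma w_0}+Ce^{-\gamma\bar w/2}.$$
Since $\ell\le C/\delta$, this gives the first claim of part 2, after decreasing $\gamma$.

Independent unbiased spins contain an alternating stretch of any fixed length with probability tending to $1$. Letting $L\to\infty$ and then $w_0\to\infty$ gives the second claim. ∎

*Proof of Theorem 3.* For a translation-invariant initial law, let $\bar n$ be the upper limit of the time-averaged density of ties. Take expectations in Lemma 2(b), average over time, divide by $V$, and let $\mu\to0$. The time average of $\mathbb EU/V$ is then at most $C\varepsilon/h$. Lemma 2(c) gives
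$$\bar n\le Ce^{AD}\varepsilon/h+Ch/D\qquad(D\ge1,\ \delta\le h\le\bar\delta).\tag{10}$$

*Part 1.* We may assume $\delta^2\le\varepsilon$. In a stationary state $\bar n\le C\sqrt\varepsilon$. This is trivial if $\sqrt\varepsilon>1/4$, and otherwise it is (10) with $h=\sqrt\varepsilon$ and $D=1$.

Let $d(r)=\mathbb P(S_0\ne S_r)$. Couple one step with a step of the voter model $W_0=1/2$. At a given site the two results differ with probability at most $\delta\bar n$. By stationarity,
$$d(r)\le\mathbb E\,d(r+\zeta)+2\delta\bar n\quad(r\ne0),\qquad d(0)=0.$$
Here $\zeta$ is the difference of two independent voter jumps, with characteristic function $f(k)=(\varepsilon+c\cos k)^2$.

Run the random walk with steps $\zeta$ from $1$, and kill it with probability $\alpha$ per step. Iterating the last inequality gives
$$d(1)\le\mathbb P(\text{killed before hitting }0)+\frac{2\delta\bar n}{\alpha}=\frac{G(0)-G(1)}{G(0)}+\frac{2\delta\bar n}{\alpha},$$
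where
$$G(r)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\cos rk}{1-(1-\alpha)f(k)}\,dk.$$
We have $1-f(k)=c(1-\cos k)(1+\varepsilon+c\cos k)\le k^2$. Hence $G(0)\ge\beta/\sqrt\alpha$, and
$$G(0)-G(1)\le\frac1{2\pi c}\int_{-\pi}^{\pi}\frac{dk}{1+\varepsilon+c\cos k}=\frac1{2c\sqrt\varepsilon}.$$
Thus $d(1)\le C\sqrt{\alpha/\varepsilon}+C\delta\sqrt\varepsilon/\alpha$. The choice $\alpha=\varepsilon(\delta^2/\varepsilon)^{1/3}$ proves part 1.

*Part 2.* Start from one of the two alternating states, chosen with equal probabilities. Fix $w$, and apply Proposition 4 with the decreasing profile that ends at $w$ or $w+1$, according to parity. At every time, the interval $I=\{|x|\le(w+12)\ell\}$ is ferromagnetic with probability at most $Ce^{-\gamma w}$.

If $I$ contains no tie and is not ferromagnetic, it is alternating. Since $|I|\le Cw/\delta$, (10) with $h=\delta$ bounds the long-time average of $\mathbb P(S_0=S_1)$ by
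$$Ce^{-\gamma w}+Cw\big(e^{AD}\varepsilon/\delta^2+1/D\big).$$
This can be made arbitrarily small by taking $w$ large, then $D$ large, and then $\varepsilon/\delta^2$ small. The rule is local, so any limit point of the time-averaged laws is a translation-invariant stationary state. ∎

## V. Summary

We have examined the $c$-parallel zero-temperature dynamics of [3] analytically and found the following.

1. The value $W_0=1/2$ is the exact threshold for the survival of islands under inflow dynamics. At and below it, islands die out for every $c<1$, and the same is true under outflow dynamics.
2. For every $W_0>1/2$, the inflow dynamics has an exponentially large relaxation time throughout the region $1-c\le\kappa(W_0-1/2)^2$. This extends the rigorous active phase from the Metropolis rule [4] down to the Glauber point.
3. Near that point, antiferromagnetic order sets in on the scale $1-c\asymp(W_0-1/2)^2$. On the line $c=2/(1+2W_0)$ proposed in [8], and on every line $1-c=a(W_0-1/2)$ with $a>0$, the stationary density of active bonds tends to zero as $W_0\downarrow1/2$.

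Some questions remain open. We have not proved the law $\langle\tau\rangle\sim L^2$ from a disordered state for $W_0<1/2$, nor addressed the empirical ratio of relaxation times in [3]. Theorem 3 does not exclude an active phase of very low density when $1-c\gg(W_0-1/2)^2$, so the boundary of survival itself is bounded here from one side only. Finally, our constant $\kappa$ is very small, and we have made no attempt to optimize it.
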